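\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\law}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}

\title{On the undecidability of asymptotic packing\\ of convex geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Call a convex geometric graph $G$ packable if all but $o(n^2)$ edges of the complete convex geometric graph $K_n$ can be partitioned into copies of $G$. We prove that no algorithm decides whether a given convex geometric graph is packable, even if it is known to be a matching, a path, or a cycle. On the other hand, we show that the fraction of edges that copies of $G$ can cover is computable to any precision by linear programming. It follows that this fraction can fall short of $1$ by less than any computable function of the order of $G$, and that, if ZFC is consistent, there is a packable graph whose packability ZFC cannot prove.
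\end{abstract}

\section{Introduction}\label{sec:intro}
A \emph{$G$-packing} of a graph $H$ is a family of pairwise edge-disjoint copies of $G$ in $H$. When $H$ is a large complete graph, such packings are well understood. Kirkman~\cite{Kirkman} found all $n$ for which $K_n$ decomposes into triangles. Wilson~\cite{Wilson} proved that, for every fixed $G$ and large $n$, the obvious divisibility conditions are the only obstacles to decomposing $K_n$ into copies of $G$. In particular, every graph $G$ has packings of $K_n$ that miss only $o(n^2)$ edges, a fact that also follows from the nibble method of R\"odl~\cite{Rodl}.

This paper concerns the same question for graphs drawn on points in convex position. A \emph{convex geometric graph} (\emph{cgg}) is a graph with a cyclic order $\prec$ on its vertices, and a copy of a cgg is required to respect this order. Every cgg below has at least one edge. We write $K_n$ for the complete cgg on $n$ vertices and $p(n,G)$ for the largest number of edge-disjoint copies of a cgg $G$ in $K_n$. The \emph{packing density} of $G$ is
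\[\pi(G)=\lim_{n\to\infty}\frac{p(n,G)\,|E(G)|}{\binom n2},\]
a limit that exists by Theorem~\ref{approx} below. We call $G$ \emph{packable} if $\pi(G)=1$.

Not every cgg is packable. Measured along the cyclic order, the edges of $K_n$ have average length about $n/4$, whereas the edges of a non-crossing $5$-cycle have average length at most $n/5$. So one is led to ask which cgg's are packable. Cranston, Nie, Verstra\"ete, and Wesolek~\cite{CNVW} turned the length argument into a necessary condition, a finite system of linear inequalities, and they classified the packable plane Hamiltonian cgg's. Nie, Surya, and Zeng~\cite{NSZ} gave sufficient conditions. They proved that a cgg is packable if its \emph{cyclic chromatic number}, the least number of independent intervals that partition its vertices, is at most $4$. They also proved packability for a class of cgg's with many long edges.

These results suggest that packability might be governed by a finite list of length inequalities, or by some other parameter that can be read off from $G$. This is what happens in the corresponding Tur\'an problem, where Brass, K\'arolyi, and Valtr~\cite{BKV} showed that the cyclic chromatic number determines the limiting density. Our main result is that packability has no such description.

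\begin{theorem}\label{main}
There is no algorithm that decides whether a given cgg is packable. This remains true when the input is restricted to cgg's whose underlying graph is a perfect matching, and likewise when it is restricted to paths or to cycles.
\end{theorem}

Thus no condition that can be checked by a finite computation is both necessary and sufficient. In particular, the necessary condition of~\cite{CNVW} is not sufficient. The packing density can nevertheless be approximated. In Section~\ref{sec:place} we define, for each $m\ge2$, a rational number $\pi_m(G)$ as the normalized optimum of an explicit linear program.

\begin{theorem}\label{approx}
For every cgg $G$ the limit $\pi(G)$ exists, and for every $m\ge 2$,
\[\pi_m(G)\le \pi(G)\le \pi_m(G)+\frac{|E(G)|}{m}.\]
\end{theorem}

So a cgg that is not packable always has a finite certificate of this fact, namely an $m$ with $\pi_m(G)<1-|E(G)|/m$. Together, the two theorems determine the complexity of the problem exactly.

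\begin{theorem}\label{conseq}
The following statements hold.
\begin{enumerate}
\item The set of packable cgg's is $\Pi^0_1$-complete, that is, many-one equivalent to the complement of the halting problem.
\item For every computable function $\epsilon:\mathbb N\to\mathbb Q_{>0}$ there is a cgg $G$ with $1-\epsilon(|V(G)|)<\pi(G)<1$.
\item If ZFC is consistent, then there is a packable cgg whose packability is not provable in ZFC.
\end{enumerate}
\end{theorem}

To prove Theorem~\ref{main}, we view an almost perfect packing as a random placement of $G$ on a circle in which the length of a random edge is uniformly distributed. We design $G$ so that a concave form of the length argument is exactly tight. Every edge is then confined to a prescribed band of lengths, and each band imposes one equation on the distribution of the placement. Comparing second moments in different bands forces exact linear relations between the positions of vertices. Finally, such equations and relations suffice to say that the digits of two identically distributed random numbers are the colours on the two sides of a row of Wang tiles.

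Several ingredients have precedents. Our length inequality extends the argument of~\cite{CNVW}. The passage from fractional to integral packings follows~\cite{NSZ}, and for abstract graphs it goes back to Haxell and R\"odl~\cite{HR}. The second moment step resembles the stress arguments of rigidity theory~\cite{Connelly}. Je\.z and Okhotin~\cite{JO} encoded computations by adding numbers with restricted digits, and Li~\cite{Li} used tilings to prove that certain entropy constraints on random variables are undecidable. For other undecidability results in extremal combinatorics, see Hatami and Norine~\cite{HN} and Li and Liu~\cite{LL}.

Section~\ref{sec:place} proves Theorem~\ref{approx} and describes packability in terms of random placements. Section~\ref{sec:main} states three reduction lemmas and derives Theorems~\ref{main} and~\ref{conseq} from them. The lemmas are proved in Sections~\ref{sec:tiles}, \ref{sec:diff} and~\ref{sec:graph}, and Section~\ref{sec:remark} collects some remarks and open questions.

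\section{Random placements of convex geometric graphs}\label{sec:place}
Let $G$ be a cgg with vertices $v_1\prec\dots\prec v_k$ and edge set $E$. A \emph{placement} of $G$ on the circle $\mathbb R/L\mathbb Z$ is given by real numbers $x_1\le\dots\le x_k\le x_{k+1}:=x_1+L$, the vertex $v_i$ being put at $x_i$. Several vertices may occupy the same point. A \emph{gap} is a pair of cyclically consecutive vertices, and the sizes of the gaps are the numbers $x_{i+1}-x_i$. The \emph{length} of an edge $e=\{v_i,v_j\}$ with $i<j$ is
\[\ell_e=\min\{x_j-x_i,\ L-(x_j-x_i)\}.\]
A random placement is \emph{balanced} if $\ell_e$ is uniformly distributed on $[0,L/2]$ when $e\in E$ is chosen uniformly and independently of the placement. By scaling, the existence of a balanced random placement does not depend on $L$.

\begin{lemma}\label{placement}
A cgg is packable if and only if it has a balanced random placement.
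\end{lemma}

We prove this lemma after Theorem~\ref{approx}. Let $\mathcal P_m$ be the set of maps $g:V(G)\to\mathbb Z_m$ that come from placements with $L=m$, all $x_i$ integers, and no edge of length $0$. For distinct $a,b\in\mathbb Z_m$, let $c_g(a,b)$ be the number of edges that $g$ maps onto $\{a,b\}$. Let $\mu_m$ be the maximum of $\sum_g\phi(g)$ over all $\phi:\mathcal P_m\to\mathbb R_{\ge0}$ satisfying
\begin{equation}\label{eq:lp}
\sum_{g\in\mathcal P_m}\phi(g)\,c_g(a,b)\le 1\quad\text{for all distinct }a,b\in\mathbb Z_m,
\end{equation}
and put $\pi_m(G)=2|E|\mu_m/m^2$. We use the following form of the nibble, due to Kahn~\cite{Kahn}.

\begin{theorem}[Kahn]\label{kahn}
For every positive integer $r$ and every $\epsilon>0$ there is $\gamma>0$ with the following property. Let $\psi$ be a nonnegative weight function on the hyperedges of an $r$-uniform hypergraph. Suppose that the hyperedges through any vertex have total weight at most $1$, and that those through any two distinct vertices have total weight at most $\gamma$. Then the hypergraph has a matching of size at least $(1-\epsilon)\sum_A\psi(A)$.
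\end{theorem}

\begin{proof}[Proof of Theorem~\ref{approx}]
Fix $m$. For the upper bound, let $t=\lceil n/m\rceil$ and split $K_{mt}$ into $m$ intervals of size $t$. In a $G$-packing of $K_{mt}$, at most $m\binom t2$ copies use an edge inside an interval. Every other copy projects to a member of $\mathcal P_m$, and letting each copy contribute $t^{-2}$ to its projection gives a solution of~\eqref{eq:lp}. Hence $p(n,G)\le t^2\mu_m+mt^2/2$, and the upper limit of $p(n,G)|E|/\binom n2$ is at most $\pi_m(G)+|E|/m$.

For the lower bound, let $\phi$ be optimal in~\eqref{eq:lp}, and let $R$ be the largest integer with $m(R^2+kR)\le n$. Fix $m$ consecutive intervals of size $R^2+kR$ in $K_n$, indexed by $\mathbb Z_m$. Each fibre of a map $g\in\mathcal P_m$ is a proper interval of $V(G)$, so it is linearly ordered. We turn $g$ into a random copy of $G$ by the following independent uniform choices. For $a\in\mathbb Z_m$ choose $s_a\in\{0,\dots,R^2-1\}$. If $v$ is the $j$-th vertex of its fibre, choose $u_v\in\{(j-1)R+1,\dots,jR\}$. Then put $v$ at position $s_{g(v)}+u_v$ of the interval indexed by $g(v)$.

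Consider the $|E|$-uniform hypergraph on $E(K_n)$ whose hyperedges are the edge sets of copies of $G$, and let
\[\psi(A)=R^4\sum_g\phi(g)\Pr(\text{the copy made from $g$ has edge set }A).\]
The total weight is $R^4\mu_m$. Only edges between two different intervals are ever used. A given edge of $G$ lands on a given edge of this kind with probability at most $R^{-4}$, so by~\eqref{eq:lp} the weight through any edge of $K_n$ is at most $1$. Two distinct edges of this kind contain three distinct vertices, the first two of which lie in different intervals. Three given vertices of $G$ land on these with probability at most $R^{-4}\cdot R^{-1}$. So the weight through two edges of $K_n$ is at most $k^3\mu_m/R=o(1)$. Theorem~\ref{kahn} gives $p(n,G)\ge(1-o(1))R^4\mu_m$. As $n=(1+o(1))mR^2$, the lower limit of $p(n,G)|E|/\binom n2$ is at least $\pi_m(G)$.

Since $m$ was arbitrary, the upper and lower limits coincide.
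\end{proof}

\begin{proof}[Proof of Lemma~\ref{placement}]
Suppose that $G$ is packable. Draw $K_n$ on equally spaced points of $\mathbb R/\mathbb Z$ and choose a uniformly random copy from a maximum $G$-packing. A random edge of this copy is uniform among all but $o(n^2)$ edges of $K_n$, so its length converges in distribution to the uniform distribution on $[0,1/2]$. The vector of gap sizes lies in a compact simplex, and so it converges in distribution along a subsequence. Lengths are continuous functions of this vector, hence the limit is balanced.

Conversely, take a balanced random placement with $L=m$ and rotate it by an independent uniform angle. The ends of a random edge are now distributed like an unordered pair of independent uniform points of the circle. Let $g(v_i)=\lfloor x_i\rfloor \bmod m$. Then the expected number of edges mapped onto $\{a,b\}$ is $2|E|/m^2$ for distinct $a,b$, and $\Pr(g\notin\mathcal P_m)\le|E|/m$. Therefore $\phi(g_0)=\frac{m^2}{2|E|}\Pr(g=g_0)$ satisfies~\eqref{eq:lp}, and $\pi_m(G)\ge1-|E|/m$. Letting $m\to\infty$ in Theorem~\ref{approx} gives $\pi(G)=1$.
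\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{conseq}}\label{sec:main}
A \emph{tile} is a unit square $\tau$ whose west, east, south and north sides have colours $\tau_W,\tau_E,\tau_S,\tau_N$ in $[c]=\{1,\dots,c\}$. A finite set of tiles \emph{tiles the plane} if translates of its members can fill the square grid so that adjacent sides have the same colour. By compactness, this happens exactly when the set tiles an $n\times n$ square for every $n$. We reduce from the following theorem of Berger~\cite{Berger}.

\begin{theorem}[Berger]\label{berger}
From a Turing machine one can compute a finite set of tiles that tiles the plane if and only if the machine does not halt on the empty input.
\end{theorem}

The reduction passes through equations between distributions. Write $\law(X)$ for the law of a random variable $X$, and $U_h$ for the uniform law on $[-h,h]$. A \emph{constraint} on a random vector $y=(y_1,\dots,y_d)$ is an equation
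\begin{equation}\label{eq:constraint}
\sum_{j}p_j\,\law(a_j\cdot y+b_j)=U_h
\end{equation}
with finitely many \emph{terms} $a_j\cdot y+b_j$. Here all data are rational, the vectors $a_j$ are nonzero, $h$ and the \emph{weights} $p_j$ are positive, and
\[\sum_jp_j=1,\qquad\sum_jp_jb_j=0.\]
A \emph{system} is a finite nonempty list of constraints on the same variables. A \emph{solution} is a random vector, with any dependence between its coordinates, that satisfies all of them. A solution is \emph{$M$-centred} if $\E y_i=0$ and $|y_i|\le M$ for all $i$. Throughout, $M$ and $M'$ are positive integers.

\begin{lemma}\label{tiles}
From a finite set $\mathcal T$ of tiles one can compute a system $\mathcal S$ and a number $M$ with the following properties. If $\mathcal T$ tiles the plane, then $\mathcal S$ has an $M$-centred solution. If $\mathcal S$ has any solution, then $\mathcal T$ tiles the plane.
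\end{lemma}

In a \emph{difference system}, every term has the form $\xi_v-\xi_u+b$ for two distinct variables $\xi_u,\xi_v$, and all the numbers $b$ and $h$ are even integers. A \emph{$D$-layout} of such a system assigns an even integer $\rho(v)$ to each variable $\xi_v$ and an even integer $d_C$ to each constraint $C$, so that
\begin{itemize}
\item $\rho(v)-\rho(u)=d_C+b$ for every term $\xi_v-\xi_u+b$ of $C$;
\item the numbers $\rho(v)$ differ pairwise by at least $D$;
\item the numbers $|d_C|$ are at least $D$ and differ pairwise by at least $D$.
\end{itemize}
A difference system is \emph{spreadable} if it has a $D$-layout for every $D$. In that case a $D$-layout can be found by exhaustive search.

\begin{lemma}\label{diff}
From a system $\mathcal S$ and a number $M$ one can compute a spreadable difference system $\mathcal D$ and a number $M'$ with the following properties. If $\mathcal S$ has an $M$-centred solution, then $\mathcal D$ has an $M'$-centred solution. If $\mathcal D$ has any solution, then so does $\mathcal S$.
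\end{lemma}

\begin{lemma}\label{graph}
From a spreadable difference system $\mathcal D$ and a number $M$ one can compute a cgg $G$ with the following properties. If $\mathcal D$ has an $M$-centred solution, then $G$ is packable. If $G$ is packable, then $\mathcal D$ has a solution. Moreover, $G$ can be chosen to be a perfect matching, a path, or a cycle, whichever we wish.
\end{lemma}

Postponing their proofs, we deduce the theorems from these lemmas.

\begin{proof}[Proof of Theorem~\ref{main}]
Applying Lemmas~\ref{tiles}, \ref{diff} and~\ref{graph} in turn, we compute from $\mathcal T$ a cgg $G$ of the desired kind. If $\mathcal T$ tiles the plane, then $\mathcal S$ and $\mathcal D$ have centred solutions with the computed bounds, and $G$ is packable. If $G$ is packable, then $\mathcal D$ and $\mathcal S$ have solutions, and $\mathcal T$ tiles the plane. Theorem~\ref{berger} completes the proof.
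\end{proof}

\begin{proof}[Proof of Theorem~\ref{conseq}]
By Theorem~\ref{approx}, a cgg $G$ is packable if and only if
\begin{equation}\label{eq:test}
\pi_m(G)\ge1-|E(G)|/m
\end{equation}
for every $m\ge2$, and~\eqref{eq:test} is decidable for each $m$. With the reduction above, this proves the first statement. If the second statement failed for some $\epsilon$, then testing~\eqref{eq:test} for a single $m>|E(G)|/\epsilon(|V(G)|)$ would decide packability.

For the third statement, search simultaneously for a ZFC proof that $G$ is packable and for an $m$ violating~\eqref{eq:test}. If $G$ is not packable, the second search succeeds. ZFC then proves that $G$ is not packable, so by consistency the first search fails. If every packable cgg were provably packable, this procedure would decide packability, contrary to Theorem~\ref{main}.
\end{proof}

\section{Proof of Lemma~\ref{tiles}}\label{sec:tiles}
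Let $\mathcal T$ have colours in $[c]$, and set
\[K=2c+1,\qquad \kappa=1+K+K^2,\qquad B=10K^3.\]
A \emph{row} of width $n$ is a sequence of tiles $\tau^0,\dots,\tau^{n-1}$ with $\tau^i_E=\tau^{i+1}_W$ for $0\le i<n-1$. We shall write the south and north colours of a random row as the base-$B$ digits of two random numbers.

Define a directed multigraph with labelled arcs on the vertex set $[c]\cup\{*,\circ\}$ as follows.
\begin{itemize}
\item Each $\tau\in\mathcal T$ gives two arcs from $\tau_W$ to $\tau_E$, labelled $\pm(\tau_S+K\tau_N+K^2)$.
\item The vertex $*$ has $2c$ loops, labelled $\pm1,\dots,\pm c$.
\item The vertex $\circ$ has two loops, labelled $\pm1$.
\end{itemize}
All labels are nonzero and have absolute value at most $c\kappa=(K^3-1)/2$. Every out-degree satisfies $\deg(q)\le2c^3\le B/2$. Put $\eta_*=\eta_\circ=1/B$, and $\eta_q=\kappa/B$ for $q\in[c]$. If $a=(a_0,\dots,a_{n-1})$ is the sequence of labels on a walk that starts at $q$, where $n\ge0$, and if $|\zeta|\le1$, then we call
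\begin{equation}\label{eq:number}
\sum_{i=0}^{n-1}a_iB^{-i}+B^{-n}\eta_q\zeta
\end{equation}
a \emph{$q$-number} with \emph{word} $a$ of length $n$.

\begin{observation}\label{decode}
A $*$-number has only one word. Moreover, suppose that $T$ and $T'$ are $*$-numbers with words $a$ and $a'$, that $Y$ is a $\circ$-number with word $\sigma$, and that $T+KT'+K^2Y$ is a $q$-number for some $q\in[c]$. Then $a,a',\sigma$ have the same length $n$, and some row of width $n$ has south colours $|a_i|$ and north colours $|a'_i|$.
\end{observation}
\begin{proof}
Extend every word by a final digit $0$, and let $\delta=(c+1)/(B-1)$. Note that $2\kappa\delta<1$. If $x$ is a $q$-number whose word $a$ has length at least $n$, then summing a geometric series gives
\[\Big|B^nx-\sum_{i=0}^na_iB^{n-i}\Big|\le\begin{cases}\delta&\text{if }q\in\{*,\circ\},\\ \kappa\delta&\text{if }q\in[c].\end{cases}\]
Also, if $u_0,\dots,u_n$ are integers with $|u_i|<B$ and $|\sum_iu_iB^{n-i}|<1$, then all $u_i$ vanish. Apply this to the difference of two words of one $*$-number, with $n$ the smaller of their lengths. The words agree up to and including index $n$. Since labels are nonzero, they are equal.

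Now let $r$ be a word of the $q$-number $T+KT'+K^2Y$, and let $n$ be the smallest length among $a,a',\sigma,r$. The integers $u_i=a_i+Ka'_i+K^2\sigma_i-r_i$ satisfy $|u_i|<B$ and $|\sum_{i\le n}u_iB^{n-i}|\le2\kappa\delta<1$. Hence
\[r_i=a_i+Ka_i'+K^2\sigma_i\qquad(0\le i\le n).\]
An integer has at most one base-$K$ expansion with three digits in $\{-c,\dots,c\}$, and for a label coming from a tile all three digits are nonzero. One of $a_n,a'_n,\sigma_n,r_n$ is zero, so all four are, and all four words have length $n$. For $i<n$ we get $(a_i,a_i')=\sigma_i(\tau^i_S,\tau^i_N)$, where $\tau^i$ is the tile that gave the $i$-th arc of a walk with labels $r$. These tiles form a row.
\end{proof}

Next we define a probability measure $\nu_q$ on the $q$-numbers. Start a walk at $q$. At each step, follow each outgoing arc with probability $B^{-2}$, and stop with the remaining probability. Let $\nu_q$ be the law of~\eqref{eq:number} for this walk and an independent $\zeta$ with law $U_1$. A given walk of length $n$ is produced with probability between $B^{-2n}/2$ and $B^{-2n}$, and the length is $n$ with probability at most $(2B)^{-n}$. So $\nu_q$ has density at most
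\[\sum_{n\ge0}(2B)^{-n}\frac{B^n}{2\eta_q}\le B.\]
It is also symmetric about $0$ and supported in $[-B,B]$.

\begin{proof}[Proof of Lemma~\ref{tiles}]
Take variables $Z,T,T',F_1,F_2$, and one variable $Y_q$ for each vertex $q$. Write $R=T+KT'+K^2Y_\circ$ and $\gamma=1/(2c)$, and consider the identities
\begin{align}
\law(Y_q)&=\Big(1-\frac{\deg(q)}{B^2}\Big)\law(\eta_qZ)+\frac1{B^2}\sum_{q\xrightarrow{a}q'}\law\Big(a+\frac{Y_{q'}}B\Big)\quad\text{for every }q,\label{eq:self}\\
\law(Y_*)&=\gamma\law(T)+(1-\gamma)\law(F_1),\label{eq:domT}\\
\frac1c\sum_{q\in[c]}\law(Y_q)&=\gamma\law(R)+(1-\gamma)\law(F_2),\label{eq:domR}\\
\law(T)&=\law(T').\label{eq:stat}
\end{align}
The sum in~\eqref{eq:self} is over the arcs leaving $q$, where $a$ is the label and $q'$ the head. The system $\mathcal S$ contains the constraint $\law(Z)=U_1$. For each identity $\mu=\mu'$ in the list, it also contains a new variable $F$ and the two constraints
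\begin{equation}\label{eq:pair}
\epsilon\mu+(1-\epsilon)\law(F)=U_B,\qquad\epsilon\mu'+(1-\epsilon)\law(F)=U_B,\qquad\text{where }\epsilon=\frac1{4B^2}.
\end{equation}
These have the form~\eqref{eq:constraint}, since the labels come in opposite pairs. We take $M=B$.

Suppose that $\mathcal S$ has a solution. By~\eqref{eq:pair}, it satisfies \eqref{eq:self}--\eqref{eq:stat}. Conditioning on the first step of the walk shows that the measures $\nu_q$ also satisfy~\eqref{eq:self}. So the largest total variation distance between $\law(Y_q)$ and $\nu_q$ is at most half of itself, and $\law(Y_q)=\nu_q$ for every $q$. By \eqref{eq:domT}, \eqref{eq:domR} and~\eqref{eq:stat}, the hypothesis of Observation~\ref{decode} holds almost surely with $Y=Y_\circ$.

Let $A_n$ be the set of words of length $n$ that occur with positive probability as the word of $T$. By~\eqref{eq:stat}, the same set is obtained from $T'$. It is nonempty, because the word of $Y_\circ$ has length $n$ with positive probability. By Observation~\ref{decode}, for each $a\in A_n$ there are $a'\in A_n$ and a row with south colours $|a_i|$ and north colours $|a_i'|$. Stacking $n$ such rows tiles an $n\times n$ square. Hence $\mathcal T$ tiles the plane.

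Conversely, suppose that $\mathcal T$ tiles the plane. A vertical strip of width $n$ contains two equal rows. So for each $n$ we can fix a cyclic list of rows of width $n$ in which the north colours of each row are the south colours of the next. Let $Z$ have law $U_1$ and let each $Y_q$ have law $\nu_q$, so that~\eqref{eq:self} holds. Let $\sigma=(\sigma_0,\dots,\sigma_{n-1})$ and $\zeta$ be the word and the uniform variable that produce $Y_\circ$. Given these, choose $(\tau^0,\dots,\tau^{n-1})$ uniformly from the list for width $n$, and set
\[T=\sum_{i<n}\sigma_i\tau^i_SB^{-i}+B^{-n-1}\zeta,\qquad T'=\sum_{i<n}\sigma_i\tau^i_NB^{-i}+B^{-n-1}\zeta.\]
Since the list is cyclic, \eqref{eq:stat} holds. Now $T$ is a $*$-number and $R$ is a $q$-number for some $q\in[c]$, and in both cases the variable $\zeta$ of~\eqref{eq:number} is uniform and independent of the word. The signs of either word determine $\sigma$, so a given word of length $n$ occurs with probability at most $B^{-2n}$. Therefore
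\[\law(T)\le2\nu_*\qquad\text{and}\qquad\law(R)\le2\sum_{q\in[c]}\nu_q.\]
Consequently \eqref{eq:domT} and~\eqref{eq:domR} define probability measures $\law(F_1)$ and $\law(F_2)$. In each of the identities \eqref{eq:self}--\eqref{eq:stat}, the common value $\mu$ is supported in $[-B,B]$ and has density at most $2B$. Thus $\epsilon\mu\le U_B$, and~\eqref{eq:pair} defines a probability measure $\law(F)$. Every variable has a symmetric law supported in $[-B,B]$, so this solution is $B$-centred.
\end{proof}

\section{Proof of Lemma~\ref{diff}}\label{sec:diff}
The following observation lets three constraints on differences force a linear relation.

\begin{observation}\label{collinear}
Let $t\notin\{0,1\}$ be rational, let $H$ be a positive integer, and put $\epsilon=1/(2H)$. Consider the constraints
\begin{equation}\label{eq:gadget}
\begin{aligned}
\epsilon\law(R-P)+(1-\epsilon)\law(R'-P')&=U_H,\\
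\epsilon\law(Q-P)+(1-\epsilon)\law(Q'-P')&=U_{|t|H},\\
\epsilon\law(R-Q)+(1-\epsilon)\law(R'-Q')&=U_{|1-t|H}.
\end{aligned}
\end{equation}
Every solution satisfies $Q=(1-t)P+tR$ almost surely. Conversely, suppose that $Q=(1-t)P+tR$, and that $R-P$ has mean $0$, lies in $[-H,H]$ and has density at most $1$. Then~\eqref{eq:gadget} holds with $(P',Q',R')=(0,tF,F)$ for some $F$ with $\E F=0$ and $|F|\le H$.
\end{observation}
\begin{proof}
We use Stewart's identity
\[\big(Q-(1-t)P-tR\big)^2=(1-t)(Q-P)^2+t(R-Q)^2-t(1-t)(R-P)^2.\]
Call this quantity $\Phi$, and define $\Phi'$ in the same way from $P',Q',R'$. Taking second moments in~\eqref{eq:gadget} gives
\[\epsilon\,\E\Phi+(1-\epsilon)\,\E\Phi'=\frac{H^2}3\big((1-t)t^2+t(1-t)^2-t(1-t)\big)=0.\]
Since $\Phi,\Phi'\ge0$, we get $\Phi=0$ almost surely. For the converse, note that $U_H$ has density $\epsilon$. So we may give $F$ the law $(U_H-\epsilon\law(R-P))/(1-\epsilon)$. This satisfies the first constraint, and the other two are rescalings of it.
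\end{proof}

\begin{proof}[Proof of Lemma~\ref{diff}]
We may assume that $M\ge2$. Put $H=3M$. Introduce variables $x_0,\dots,x_d$ and substitute $y_i=x_i-x_0$ in $\mathcal S$. After we multiply the terms and the number $h$ of each constraint by a small positive rational, every term has the form
\[\alpha_1x_{i_1}+\dots+\alpha_rx_{i_r}+b,\]
where the indices $i_k$ are distinct, the $\alpha_k$ are nonzero, $\sum_k\alpha_k=0$ and $\sum_k|\alpha_k|\le1/2$. In particular $r\ge2$. Let $s_k=1+\alpha_1+\dots+\alpha_k$, so that $1/2\le s_k\le3/2$ and $s_0=s_r=1$. Let $t_k=\alpha_k/s_k$. Then $|t_k|\le1$, and $t_k\notin\{0,1\}$ because $1-t_k=s_{k-1}/s_k$.

For each occurrence of a term, introduce new variables $z_0,\dots,z_r$ and replace the term by $z_r-z_0+b$. Call the resulting constraints \emph{primary}. In addition, for each $k\in[r]$, add a copy of~\eqref{eq:gadget} with
\[(P,Q,R)=(z_{k-1},z_k,x_{i_k}),\qquad t=t_k,\]
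and three new variables $P',Q',R'$. This is the system $\mathcal D$. The relation $Q=(1-t)P+tR$ here reads
\begin{equation}\label{eq:chain}
s_kz_k=s_{k-1}z_{k-1}+\alpha_kx_{i_k}.
\end{equation}
Summing~\eqref{eq:chain} over $k$ gives $z_r-z_0=\sum_k\alpha_kx_{i_k}$. So by Observation~\ref{collinear}, every solution of $\mathcal D$ yields a solution of $\mathcal S$.

Conversely, let $y$ be an $M$-centred solution of $\mathcal S$. Put $x_0=0$ and $x_i=y_i$. For each term, let $z_0$ have law $U_1$ and be independent of $y$, and define $z_1,\dots,z_r$ by~\eqref{eq:chain}. The primary constraints hold, $\E z_k=0$, and $|z_k|\le2+M\le2M$. The difference $x_{i_k}-z_{k-1}$ has mean $0$ and lies in $[-H,H]$. It equals $-z_0/s_{k-1}$ plus a function of $y$, so its density is at most $s_{k-1}/2\le1$. Observation~\ref{collinear} now supplies the primed variables, and we obtain an $H$-centred solution of $\mathcal D$.

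Multiplying all the numbers $b$ and $h$ in $\mathcal D$ by one positive integer merely rescales its solutions. We do this to make them all even integers, and let $M'$ be the same multiple of $H$.

It remains to show that $\mathcal D$ is spreadable. Regard the following as independent even parameters: the numbers $\rho(x_i)$, the numbers $\rho(z_k)$ with $k<r$ for each term, the numbers $d_C$ for primary $C$, and one number $\theta$ for each copy of~\eqref{eq:gadget}. For a term of a primary constraint $C$, put $\rho(z_r)=\rho(z_0)+d_C+b$. For a copy of~\eqref{eq:gadget}, put
\[\rho(P')=\rho(P)+\theta,\qquad\rho(Q')=\rho(Q)+\theta,\qquad\rho(R')=\rho(R)+\theta,\]
and assign to its three constraints the numbers $\rho(R)-\rho(P)$, $\rho(Q)-\rho(P)$ and $\rho(R)-\rho(Q)$. The first condition of a layout then holds identically.

For distinct variables, the difference of the values of $\rho$ is a nonconstant affine function of the parameters. Each non-primary constraint corresponds to a pair $\{z_{k-1},z_k\}$, $\{z_{k-1},x_{i_k}\}$ or $\{z_k,x_{i_k}\}$. No pair occurs twice, and $\{z_0,z_r\}$ does not occur because $r\ge2$. If the pair avoids $z_r$, the number assigned to the constraint involves exactly the two parameters of the pair. If the pair is $\{z_r,u\}$, it involves exactly the three parameters $\rho(z_0)$, $d_C$ and $\rho(u)$. A primary constraint involves just one parameter. So distinct constraints $C,C'$ of $\mathcal D$ involve different nonempty sets of parameters, and $d_C$ and $d_C\pm d_{C'}$ are nonconstant. Finitely many nonconstant affine functions can all be made larger than $D$ in absolute value by a choice of even parameters. This gives a $D$-layout.
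\end{proof}

\section{Proof of Lemma~\ref{graph}}\label{sec:graph}
We need to join vertices at prescribed random positions by paths whose edges all have uniformly distributed lengths. The next observation does this. It is a weak form of a theorem of Mao, Wang, and Wang~\cite{MWW}, and we include a short proof.

\begin{observation}\label{bridge}
A random variable $X$ with $\E X=0$ and $|X|\le2$ is, on an extension of its probability space, the sum of six random variables each having law $U_1$.
\end{observation}
\begin{proof}
Let $A$ be uniform on $[0,1)$ and independent of $X$. Put $J=\lfloor A+X/2\rfloor\in\{-1,0,1\}$ and $A'=A+X/2-J$. Then $A'$ is uniform on $[0,1)$, so $\E J=0$ and $\Pr(J=1)=\Pr(J=-1)$. Write $J=\beta-\beta'$ with $\beta,\beta'\in\{0,1\}$, using a fair coin to choose $\beta=\beta'$ when $J=0$. Both $\beta$ and $\beta'$ are then uniform on $\{0,1\}$. If $A''$ is uniform on $[0,1]$ and independent of everything so far, then $V=\beta+A''-1$ and $V'=\beta'+A''-1$ have law $U_1$. Finally,
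\[X=(2A'-1)+(1-2A)+V+V+(-V')+(-V').\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{graph}]
Write $h_C$ for the number $h$ in a constraint $C$. Let $h^*$ be the largest of all the numbers $h_C$ and $|b|$ in $\mathcal D$, and find a $D$-layout with $D=6M+2h^*+2$. Negating all terms of a constraint gives an equivalent constraint, so we may assume that every $d_C$ is positive. We may also assume that the least value of $\rho$ is $0$. We identify each index $v$ with the integer $\rho(v)$ and call it a \emph{terminal}. Let $z$ be the largest terminal. For a term $\xi_v-\xi_u+b$ of $C$ we have $v-u=d_C+b>0$.

The intervals $I_C=[d_C-h_C,d_C+h_C]$ are disjoint, have even endpoints, and lie in $[2,\infty)$. Choose a multiple $N$ of $4$ such that $N/2\ge z+6M$ and every $I_C$ lies in $[2,N/2]$. Divide $[0,N/2]$ into consecutive closed intervals $I_0=[0,2],I_1,\dots,I_r$, each of which is either some $I_C$ or an interval $[d-1,d+1]$ with $d$ odd.

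\medskip\noindent\emph{A weighted graph.} On the cyclically ordered vertices $0,1,\dots,N-1$ we place weighted arcs of \emph{types} $0,\dots,r$.
\begin{itemize}
\item The arcs of type $0$ are $x\to x+1\pmod N$. Their weights $w_x$ are chosen below and sum to $2$.
\item If $I_i=I_C$, then each term $\xi_v-\xi_u+b$ of $C$ with weight $p$ gives an arc $u\to v$ of type $i$ and weight $2h_Cp$.
\item For every other $I_i=[d-1,d+1]$ with $i\ge1$, there is a single arc $z\to z+d$ of type $i$ and weight $2$.
\end{itemize}
An arc \emph{spans} the gaps met on the way from its tail clockwise to its head. Using $\sum_jp_j=1$ and $\sum_jp_jb_j=0$, we see that for every $i$:
\begin{equation}\label{eq:mid}
\parbox{0.82\textwidth}{the arcs of type $i$ have total weight $|I_i|$, and the weighted average number of gaps that they span is the midpoint of $I_i$.}
\end{equation}

Put $\lambda_i=r+1-i$ for $1\le i\le r$. Let $A_x$ be the sum of $\lambda_i$ times the weight, taken over all arcs of types $i\ge1$ that span the gap $(x,x+1)$. Let $\bar A$ be the average of the $A_x$. Choose an integer $\lambda_0>r$ so large that all the numbers
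\[w_x=\frac2N+\frac{\bar A-A_x}{\lambda_0}\]
are positive. These numbers sum to $2$, and $\lambda_0w_x+A_x$ does not depend on $x$.

Choose a positive integer $Q$ such that $Q$ times each weight is a multiple of $4$, and replace each arc of weight $w$ by $Qw$ parallel arcs. This gives a multigraph $W$ with $Q|I_i|$ arcs of type $i$. For an arc $e$ of type $i$, write $\lambda_e=\lambda_i$. The \emph{load} of a gap is the sum of $\lambda_e$ over the arcs that span it. By the choice of the $w_x$, all gaps of $W$ have the same load $\Lambda$.

\medskip\noindent\emph{The cgg $G$.} At every vertex $x$ of $W$ we shall partition the ends of arcs into \emph{pieces}. The \emph{charge} of a piece is the sum of $\lambda_e$ over the tails in it minus the sum of $\lambda_e$ over the heads in it. The charges at $x$ sum to zero, since the two gaps next to $x$ have equal loads. We require that at every $x$ some piece has nonzero charge. The cgg $G$ is obtained by replacing each $x$ with its pieces, arranged consecutively in clockwise order of nondecreasing charge. Its edges are the arcs of $W$, and we remember their types and directions.

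To make $G$ a perfect matching, let every end be a piece by itself. To make $G$ a cycle, set aside two copies of each arc $x\to x+1$ of type $0$. What remains of $W$ is connected and has even degrees, so it has a closed Euler tour when directions are ignored. For each $x$, insert at one visit of this tour to $x$ a detour to $x+1$ and back along the two arcs set aside. Let the pieces be the pairs of ends that the new tour uses consecutively. The turning point of the detour from $x$ is a piece at $x+1$ with two heads, so its charge is nonzero. To make $G$ a path, split one of the other pieces of this cycle in two.

Call a gap of $G$ \emph{inner} if it lies between two pieces of the same vertex of $W$. All other gaps have load $\Lambda$. Passing clockwise over a piece changes the load by its charge. A nondecreasing sequence with sum zero and a nonzero entry has all its nonempty proper initial sums negative. Hence every inner gap has load less than $\Lambda$.

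In a placement of $G$ on the circle $\mathbb R/N\mathbb Z$, let $s_e$ be the total size of the gaps spanned by $e$. Thus $\ell_e=\min\{s_e,N-s_e\}$.

\medskip\noindent\emph{From a solution to a packing.} Let $\xi$ be an $M$-centred solution of $\mathcal D$, and put $\xi_N=\xi_0$. We extend $\xi$ from the terminals to all of $\{0,\dots,N\}$ so that every increment $\xi_{x+1}-\xi_x$ has law $U_1$. Let $u<v$ be consecutive terminals, or let $(u,v)=(z,N)$. The number $v-u$ is even and at least $6M$. By Observation~\ref{bridge}, $(\xi_v-\xi_u)/M$ is a sum of six variables with law $U_1$. We use these, $M$ times each, as the last $6M$ increments between $u$ and $v$. The earlier increments are $\omega,-\omega,\dots,\omega,-\omega$, where $\omega$ has law $U_1$. Since $N-z-6M\ge N/2$, we have $\xi_{z+d}-\xi_z=\omega$ for all odd $d<N/2$.

Put all pieces of $x$ at the point $x+\xi_x$. This is a placement, as $1+\xi_{x+1}-\xi_x\ge0$. For an arc of type $0$, the number $s_e$ is uniform on $I_0$. For an arc $z\to z+d$ of the third kind, $s_e=d+\omega$ is uniform on $[d-1,d+1]$. For an arc coming from a term of $C$,
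\begin{equation}\label{eq:span}
s_e=d_C+(\xi_v-\xi_u+b),
\end{equation}
so the constraint $C$ says that $s_e$ is uniform on $I_C$ for a random arc of this type. In all cases $s_e\le N/2$, so $s_e=\ell_e$. As there are $Q|I_i|$ edges of type $i$, the placement is balanced, and $G$ is packable by Lemma~\ref{placement}.

\medskip\noindent\emph{From a packing to a solution.} Let $f$ be a continuous function on $[0,N/2]$ with slope $\lambda_i$ on $I_i$, and let $f_i$ be the affine function on $\mathbb R$ that agrees with $f$ on $I_i$. The slopes are positive and strictly decreasing. So in any placement, an edge $e$ of type $i=i(e)$ satisfies
\[f(\ell_e)\le f_i(\ell_e)\le f_i(s_e),\]
with equality throughout only if $\ell_e=s_e\in I_i$. Write $|g|$ for the size of a gap $g$. These sizes sum to $N$, and therefore
\begin{equation}\label{eq:tight}
\sum_ef(\ell_e)\le\sum_ef_{i(e)}(s_e)=\sum_ef_{i(e)}(0)+\sum_g\operatorname{load}(g)\,|g|\le\sum_ef_{i(e)}(0)+\Lambda N.
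\end{equation}
The last inequality is an equality exactly when all inner gaps have size $0$. To evaluate the right side, use the placement that puts all pieces of $x$ at the point $x$. By~\eqref{eq:mid} we obtain
\[\sum_ef_{i(e)}(0)+\Lambda N=Q\sum_{i=0}^r|I_i|\,f(\text{midpoint of }I_i)=Q\int_0^{N/2}f.\]

Now suppose that $G$ is packable, and take a balanced random placement from Lemma~\ref{placement}. Since $G$ has $QN/2$ edges, the measure $\sum_e\law(\ell_e)$ is $Q$ times Lebesgue measure on $[0,N/2]$. So the left side of~\eqref{eq:tight} has expectation $Q\int_0^{N/2}f$, and equality holds throughout~\eqref{eq:tight} almost surely. Thus, almost surely, all inner gaps have size $0$ and $\ell_e=s_e\in I_{i(e)}$ for every edge $e$. The intervals $I_i$ meet only at endpoints, so
\begin{equation}\label{eq:band}
\sum_{e\text{ of type }i}\law(s_e)=Q\cdot(\text{Lebesgue measure on }I_i)\qquad\text{for every }i.
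\end{equation}
For a terminal $v$, define $\xi_v$ by letting $v+\xi_v$ be the total size of the gaps from the pieces of $0$ clockwise to the pieces of $v$. Then~\eqref{eq:span} holds for each of the $2Qh_Cp$ edges that come from a term of $C$ with weight $p$. Hence~\eqref{eq:band} for $I_i=I_C$, shifted by $d_C$ and divided by $2Qh_C$, is precisely the constraint $C$. So $\xi$ is a solution of $\mathcal D$.
\end{proof}

\section{Final remarks}\label{sec:remark}
\noindent 1. Lemma~\ref{tiles} is a statement about probability alone: it is undecidable whether some random vector satisfies a given finite list of equations of the form~\eqref{eq:constraint}. Existence problems of this type are studied in the theory of joint mixability; see~\cite{Wang}.

\medskip

\noindent 2. Cutting the cyclic order of a cgg $G$ at each of its gaps gives a finite family of ordered graphs. The copies of $G$ in the complete cgg $K_n$ are exactly the copies of members of this family in the complete ordered graph $K_n$. So packability by a finite family of ordered graphs is undecidable. Our proof does not cover a single ordered graph, the other setting of~\cite{NSZ}, because it relies on rotating the placement. We expect that problem to be undecidable too.

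\medskip

\noindent 3. The cgg's constructed here have many crossings. Is packability decidable for plane cgg's? By~\cite{CNVW}, it is decidable for those that are Hamiltonian. We also do not know whether one can decide if some $K_n$ decomposes exactly into copies of a given cgg.

\end{document}
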